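\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cm}{\mathbb{C}_-}
\newcommand{\Zc}{Z_{\rm c}}
\newcommand{\af}{a_{\rm f}}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{Local Time-Stepping of Arbitrary Order by Force-Based Blending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit local time-stepping methods of arbitrary order for linear hyperbolic systems, and prove that they are stable uniformly in time, in the mesh and in the ratio of the step sizes. A given Runge--Kutta method is blended, over a bounded number of cell layers, with a filtered substepping method. Each step size is subject only to its own CFL condition, linear invariants can be conserved exactly, and the order is not reduced. The analysis extends to locally implicit methods and, for a sufficiently large ratio between levels, to any number of levels with constants independent of that number.
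\end{abstract}

\maketitle

\section{Introduction}

Local time-stepping (LTS) goes back more than forty years, to Osher and Sanders~\cite{OS} and Berger and Oliger~\cite{BO}. Its purpose is to prevent a few small cells from dictating the step size of an explicit method on the whole mesh. High-order LTS methods are now common in wave propagation~\cite{DKT,GMM,AM,TT}, but their stability theory has remained at low order. Berger~\cite{Berger} treated the one-dimensional Lax--Wendroff scheme by normal modes (see~\cite{GLWN} for a recent account of interface stability), and schemes with a conserved discrete energy were introduced in~\cite{CFJ,DG}. Convergence under a step size restriction independent of the small cells was later proved for stabilized leapfrog methods~\cite{GMS,CH}, for a locally implicit method~\cite{HSt}, and for Friedrichs systems~\cite{HSc}. These convergence results are of second order in time and concern two levels. To our knowledge, the following question has remained open. \emph{Given a stable semi-discretization and an explicit Runge--Kutta method of high order, can one take substeps only near the small cells, retain the order, and prove stability under a step size restriction that involves only the large cells?}

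We answer it affirmatively for linear autonomous problems. Our method takes substeps on the small cells and on a fixed number of surrounding layers, and it is the given Runge--Kutta method elsewhere. The powers of its propagator are bounded by a constant that depends neither on the mesh nor on the step ratio. The spatial operator need only be local and dissipative; it may be non-normal, and the mesh may be unstructured. For skew-adjoint operators the method is stable at any fixed Courant number below the limit of the Runge--Kutta method, for instance below $2\sqrt2$ for the classical fourth-order method. We also obtain locally implicit methods of arbitrary order, and multilevel methods whose stability constant does not depend on the number of levels.

The construction transfers an idea from atomistic-to-continuum coupling. In the blended force-based quasicontinuum method, as analyzed by Olson, Li, Ortner and Van Koten~\cite{OLOV} following~\cite{LOSV}, the forces of two models are averaged with a slowly varying weight. Such an average is automatically consistent, but it has no energy. Its stability is proved by separating two scales. On slowly varying modes the two models agree, so the weight drops out. On oscillatory modes the square root of the weight almost commutes with both operators, so the stability of each model can be used separately.

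We blend two time integrators in the same way, and separate the scales by temporal frequency. The new difficulty is that there is no coercivity constant to absorb errors. A commutator of size $1/K$, where $K$ is the blending width, is harmless in statics, but here it could produce growth like $(1+1/K)^n$. We therefore design the substepping method to agree with the coarse method beyond the order at which the latter dissipates. This makes the blending error small \emph{relative to the dissipation} at every low frequency.

Several further ingredients have precedents. Spatial blending of Runge--Kutta methods appears in~\cite{KMR}, Taylor boundary data for substeps in~\cite{DKT,GMM}, and weighted averages over substeps in~\cite{SM}. The damping of resonant frequencies plays the role of the stabilization in~\cite{GMS,CH}. The balance between accuracy and dissipation goes back to Kreiss~\cite{Kreiss}, our low-frequency argument is related to Paunonen's perturbation theory~\cite{Paunonen}, and CFL conditions in terms of the numerical range are used in~\cite{Tadmor}.

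Other results are available if one gives up the explicit method of lines. Examples are a fourth-order locally implicit coupling for the wave equation~\cite{CI}, space-time Galerkin methods with local solves on causal meshes~\cite{MR}, and the localization of implicit steps with logarithmically growing overlap~\cite{GM}. We keep the spatial discretization as it is given, and our overlap is bounded.

\subsection{Outline}
Section~\ref{sec:model} specifies the spatial operator and the Runge--Kutta method. Section~\ref{sec:method} defines the blended method and states the main results, Theorems~\ref{thm:main} and~\ref{thm:multi}. They are proved in Section~\ref{sec:proofs}, apart from a lemma on scalar functions whose proof is in Appendix~\ref{app}.

\subsection{Notation}
All Hilbert spaces are complex and finite-dimensional. We write $[A,B]=AB-BA$, and $W(A)=\{\langle Au,u\rangle:\|u\|=1\}$ for the numerical range; recall that $\|A\|\le2\max|W(A)|$. On the closed left half-plane $\Cm$ we measure frequency by
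\[
x(z):=\frac{z}{1-z},\qquad \tfrac12\min\{1,|z|\}\le|x(z)|\le\min\{1,|z|\}.
\]
The constants in $\lesssim$ and $O(\cdot)$ depend only on the polynomial $R$ and the set $S$ of Assumption~\ref{ass:R}. For operators, $O(\cdot)$ refers to the operator norm.

\section{Semi-Discrete Model}\label{sec:model}

\subsection{Spatial discretization}
Let $\T$ be a finite connected graph, whose vertices we call cells, and let $V=\bigoplus_{T\in\T}V_T$ be an orthogonal sum. Functions on $\T$ act on $V$ by multiplication, and $\one_{\mathcal A}$ is the indicator of $\mathcal A\subset\T$. We consider
\begin{equation}\label{ode}
u'=Lu,\qquad u(t)\in V.
\end{equation}

\begin{assumption}\label{ass:L}
We have $\re\langle Lu,u\rangle\le0$ for all $u\in V$, and $\one_{\{T\}}L\one_{\{T'\}}=0$ whenever the graph distance between $T$ and $T'$ exceeds one.
\end{assumption}

This covers discontinuous Galerkin (DG) discretizations of symmetric hyperbolic systems with central or upwind fluxes and a non-increasing energy. It also covers energy-stable finite difference and mass-lumped finite element methods.

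We split $\T=\T_{\rm f}\sqcup\T_{\rm c}$ into fine and coarse cells, and let $d(T)$ be the graph distance from $T$ to $\T_{\rm f}$, with $d\equiv\infty$ if $\T_{\rm f}$ is empty. For a coarse step size $\tau>0$ we set
\[
Z:=\tau L,\qquad \Zc:=\one_{\T_{\rm c}}Z\one_{\T_{\rm c}}.
\]

\subsection{Runge--Kutta method}
One step of an explicit Runge--Kutta method for \eqref{ode} is the map $R(Z)$, where $R$ is a real polynomial, of degree $s$ say.

\begin{assumption}\label{ass:R}\leavevmode
\begin{enumerate}
\item[(R.1)] $R(z)=e^z+O(z^{q+1})$ as $z\to0$, for some $q\ge1$.
\item[(R.2)] $|R(iy)|^2=1-c_Ry^m+O(y^{m+2})$ for real $y\to0$, with $c_R>0$.
\item[(R.3)] $S\subset\Cm$ is compact and convex, $0\in S$, and $|R|<1$ on $S\setminus\{0\}$.
\end{enumerate}
\end{assumption}

Necessarily $m$ is even and $m\ge q+1$. The Taylor polynomial of degree $q$ equals
\[
e^z\Big(1-\frac{z^{q+1}}{(q+1)!}+\frac{(q+1)z^{q+2}}{(q+2)!}+O(z^{q+3})\Big),
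\]
so it satisfies (R.2) if $q\equiv0$ or $3\pmod 4$. Thus arbitrarily high orders occur. Under (R.1) and (R.2), any small half-disc $\Cm\cap\{|z|\le\varrho\}$ satisfies (R.3), because $|R|$ increases with $\re z$ near zero. For the classical methods of orders three and four,
\[
|R(iy)|^2=1-\tfrac{y^4}{12}+\tfrac{y^6}{36}\qquad\text{and}\qquad|R(iy)|^2=1-\tfrac{y^6}{72}+\tfrac{y^8}{576},
\]
so $S=i[-\varrho,\varrho]$ is admissible for $\varrho<\sqrt3$ and $\varrho<2\sqrt2$ respectively.

We pass from functions to operators by the following result.

\begin{theorem}[Crouzeix and Palencia~\cite{CP}]\label{thm:CP}
If $F$ is holomorphic near $W(A)$, then $\|F(A)\|\le(1+\sqrt2)\max_{W(A)}|F|$.
\end{theorem}

In particular, $W(Z)\subset S$ implies $\|R(Z)^n\|\le3$ for all $n$. This is the global CFL condition that we wish to localize.

\section{Blended Method Formulation and Main Results}\label{sec:method}

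One step of the blended method advances the solution by $N\tau$, where $N$ is a fixed integer. The coarse model is $R(Z)^N$. The fine model is $g(Z)$, where $g$ is one of the following functions.

\begin{lemma}\label{lem:symbol}
There are an integer $N$ and a constant $C_0$, depending only on $R$ and $S$, such that
\begin{align}
|g(z)-R(z)^N|&\le C_0|z|^{m+1}&&\text{for }|z|\le\tfrac12,\label{match}\\
|g(z)|&\le1-C_0^{-1}|x(z)|^m&&\text{for }z\in\Sigma\label{damp}
\end{align}
can be achieved, with real coefficients, in each of the following forms.
\begin{enumerate}
\item[(i)] For any integer $p\ge2$: $\Sigma=pS$ and $g_p(z)=\sum_{k=0}^{2Np}c_kR(z/p)^k$, with $\sum_k|c_k|\le C_0$.
\item[(ii)] $\Sigma=\Cm$ and $g_{\rm e}(z)=\int\mu(t)e^{tz}\,dt$, with $\mu\in C_c^\infty(0,2N)$.
\item[(iii)] $\Sigma=\Cm$ and $g_\infty$ is a polynomial in $(1-z)^{-1}$.
\end{enumerate}
\end{lemma}

Thus $g_p(Z)$ is a weighted average of Runge--Kutta iterates with step $\tau/p$. The function $g_\infty$ gives a locally implicit method, and $g_{\rm e}$ is used only for the multilevel method. Fix $p\in\{2,3,\dots,\infty\}$, let $g=g_p$, and put
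\[
\af(z):=\frac{g(z)-1}{z},\qquad \ac(z):=\frac{R(z)^N-1}{z}.
\]
For an integer $K\ge1$, the \emph{blending width}, the weights of the coarse and fine models are
\begin{equation}\label{blend}
\psi:=\min\{1,\max\{0,d/K-1\}\},\qquad\varphi:=1-\psi.
\end{equation}

The fine model is evaluated only on $\T_{\rm s}:=\{d\le2K\}$. On the next layer $\T_{\rm b}:=\{d=2K+1\}$ we replace the solution by its Taylor polynomial in time. To express this, let $\hat V:=\one_{\T_{\rm s}}V\oplus(\one_{\T_{\rm b}}V)^m$ and
\begin{align*}
\hat Z(v,y_0,\dots,y_{m-1})&:=\big(\one_{\T_{\rm s}}Z(v+y_0),\,y_1,\dots,y_{m-1},\,0\big),\\
\iota u&:=\big(\one_{\T_{\rm s}}u,\ \one_{\T_{\rm b}}u,\ \one_{\T_{\rm b}}Zu,\dots,\one_{\T_{\rm b}}Z^{m-1}u\big),\\
\Pi(v,y_0,\dots,y_{m-1})&:=v.
\end{align*}
We blend the two models by setting
\begin{equation}\label{scheme}
\Phi:=\varphi\,\Pi\,\af(\hat Z)\,\iota+\psi\,\ac(Z),\qquad G^{\rm for}:=I+\Phi Z,\qquad G^{\rm con}:=I+Z\Phi.
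\end{equation}
The blended method is $u^{n+1}=Gu^n$ with $G\in\{G^{\rm for},G^{\rm con}\}$, and $u^n$ approximates the solution at $t_n:=nN\tau$.

The \emph{force-based} form $G^{\rm for}$ averages the fine and coarse updates cell by cell. The \emph{conservative} form $G^{\rm con}$ applies the spatial operator to a blended state. It therefore inherits any flux form of $L$ and conserves every linear invariant of \eqref{ode}. On $\{d>2K\}$ both forms equal $R(Z)^N$.

For finite $p$ the method is explicit. Indeed, with $R_1(z):=(R(z)-1)/z$ and $\bar c_j:=\sum_{k>j}c_k$, the identity $\sum_kc_k=1$ gives
\begin{equation}\label{af}
\af(z)=\frac1p\sum_{j<2Np}\bar c_j\,R_1(z/p)\,R(z/p)^j,
\end{equation}
which is a combination of the stage values of $2Np$ substeps.

\subsection{Assumptions on the step sizes}

\begin{assumption}\label{ass:CFL}
We have $W(\Zc)\subset S$. If $p$ is finite, we also have $W(Z/p)\subset S$.
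\end{assumption}

These are the CFL conditions for the step $\tau$ on the coarse cells and for the step $\tau/p$ on the whole mesh. No further condition couples them.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:L}--\ref{ass:CFL} hold. There is $K_*$, depending only on $R$ and $S$, such that for $K\ge K_*$, $p\in\{2,3,\dots,\infty\}$ and $G\in\{G^{\rm for},G^{\rm con}\}$,
\begin{equation}\label{power}
\sup_{n\ge0}\|G^n\|\lesssim1.
\end{equation}
Moreover, for any $\bar u\in C^{q+1}([0,t_n];V)$ with residual $r:=\bar u'-L\bar u$,
\begin{equation}\label{error}
\|u^n-\bar u(t_n)\|\lesssim\|u^0-\bar u(0)\|+t_n\max_{[0,t_n]}\Big(\tau^q\|\bar u^{(q+1)}\|+\sum_{j=0}^q\tau^j\|r^{(j)}\|\Big).
\end{equation}
The constants are independent of $\T$, $L$, $\tau$, $p$, $K$ and $n$.
\end{theorem}

\subsection{Many levels}
Let $p$ be finite, let $\T=\T_0\supset\dots\supset\T_J\supset\T_{J+1}=\emptyset$, and put $Z_l:=p^{-l}Z$. Let $\varphi_l,\psi_l$ be the weights \eqref{blend} for the fine set $\T_{l+1}$. Given numbers $c_0,\dots,c_{2p}$ with sum one, and $\bar c_j=\sum_{k>j}c_k$, define recursively
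\begin{equation}\label{multi}
\Phi_J:=\ac(Z_J),\qquad G_l:=I+Z_l\Phi_l,\qquad
\Phi_l:=\frac{\varphi_l}{p}\sum_{j<2p}\bar c_j\,\Phi_{l+1}G_{l+1}^j+\psi_l\,\ac(Z_l).
\end{equation}
This method is explicit and conservative.

\begin{theorem}\label{thm:multi}
Let Assumptions~\ref{ass:L} and~\ref{ass:R} hold. There are $K_*$ and $p_*$, and for each $p\ge p_*$ there are weights $c_k$, all depending otherwise only on $R$ and $S$, with the following property. If $K\ge K_*$ and
\[
W\big(\one_{\T\setminus\T_{l+1}}Z_l\one_{\T\setminus\T_{l+1}}\big)\subset S\qquad\text{for }l=0,\dots,J,
\]
then $G=G_0$ satisfies \eqref{power} and \eqref{error}, with constants that are also independent of $J$.
\end{theorem}

\subsection{Parameter choices and cost}
Consider a DG method of degree $k$ for a constant-coefficient system on a shape-regular simplicial mesh. The inverse inequality gives $\|\one_{\mathcal A}L\one_{\mathcal A}\|\le C_{\rm inv}/\min_{T\in\mathcal A}h_T$, where $h_T$ is the diameter of $T$. If $S$ is a half-disc of radius $\varrho$, Assumption~\ref{ass:CFL} therefore holds when
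\[
\tau\le\frac{\varrho}{C_{\rm inv}}\min_{\T_{\rm c}}h_T,\qquad p\ge\frac{\min_{\T_{\rm c}}h_T}{\min_{\T}h_T}.
\]
Let $\bar u$ be the $L^2$ projection of a smooth exact solution, and let $h=\max h_T$. The standard consistency estimate bounds $\|r^{(j)}\|$ by a multiple of $h^k$, so \eqref{error} gives an error of order $(1+t_n)(h^k+\tau^q)$.

Per time interval $\tau$, the explicit method \eqref{scheme} costs essentially one Runge--Kutta step on $\T_{\rm c}$ and $2p$ steps on $\T_{\rm s}$. In \eqref{multi}, level $l$ is called $(2p)^l$ times per step, compared with the ideal number $p^l$. If each $\T_l$ contains the cells within distance $2K+2psN$ of $\T_{l+1}$, then downward induction shows that level $l+1$ has to be evaluated only on those cells.

\section{Proofs}\label{sec:proofs}

We first bring all the methods into one normal form, and then prove that every operator of this form is power bounded. Throughout, $g$ is one of the functions in Lemma~\ref{lem:symbol}, $W(Z)\subset\Sigma$, $W(\Zc)\subset S\subset\Sigma$, and $K>sN+m$. We write
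\[
X:=x(Z),\qquad U:=g(Z),\qquad\eta:=\frac{g-1}{x},\qquad\beta:=\frac{R^N-g}{x^{m+1}}.
\]
Dissipativity gives $\|(I-Z)v\|^2\ge\|v\|^2+\|Zv\|^2$, so $\|X\|\le1$ and $\|(I-Z)^{-1}\|\le1$. By \eqref{damp} and Theorem~\ref{thm:CP}, $\|U^n\|\le3$ for all $n$.

\subsection{Commutator estimates}
By locality, if $\chi$ vanishes on $\{d\le k\}$, then
\begin{equation}\label{local}
\chi Z^j=\chi\Zc^j\quad\text{and}\quad Z^j\chi=\Zc^j\chi\qquad\text{for }0\le j\le k.
\end{equation}

\begin{lemma}\label{lem:comm}
If $\chi=f(d)$, where $f(0)=f(1)$ and $|f(j+1)-f(j)|\le\kappa$ for all $j$, then $[\chi,Z]=[\chi,\Zc]=O(\kappa)$. Furthermore,
\begin{equation}\label{etabeta}
\|\eta(Z)\|+\|\eta(Z)^{-1}\|+\|\psi\beta(Z)\|\lesssim1,\qquad\|[\psi,Z]\beta(Z)\|\lesssim K^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $Z-\Zc$ couples only cells with $d\le1$, so it commutes with $\chi$. The operators $Z^\pm:=\sum_j\one_{\{d=j\pm1\}}\Zc\one_{\{d=j\}}$ have norm at most $\|\Zc\|\lesssim1$, by orthogonality of the layers. The first claim follows from $[\chi,\Zc]=\sum_\pm Z^\pm\,(f(d\pm1)-f(d))$.

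By \eqref{match}, $g(z)=1+Nz+O(z^2)$ near zero. Away from zero, \eqref{damp} gives $1\lesssim|g-1|\le2$ on $\Sigma$. Hence $\eta$ and $1/\eta$ are bounded on $\Sigma$. Similarly, $\beta=(1-z)^{sN}\beta_0$ with $\beta_0$ bounded on $\Sigma$. Theorem~\ref{thm:CP} bounds $\eta(Z)^{\pm1}$ and $\beta_0(Z)$, and \eqref{local} gives
\[
\one_{\{d\ge K\}}\beta(Z)=\one_{\{d\ge K\}}(I-\Zc)^{sN}\beta_0(Z)=O(1).
\]
Both $\psi$ and $[\psi,Z]$ are unchanged when multiplied on the right by $\one_{\{d\ge K\}}$. This proves \eqref{etabeta}.
\end{proof}

The degree of $g_p$ grows with $p$, so its commutators need a separate argument. For finite $p$, call a function \emph{tame} if it is a linear combination of terms $(z/p)^iR(z/p)^k$ in which $i$, $k/p$ and the sum of the moduli of the coefficients are $O(1)$. For $p=\infty$, call it tame if it is a polynomial in $(1-z)^{-1}$ with degree and coefficients $O(1)$. In both cases $g_p$ and $\af$ are tame; for finite $p$ this follows from \eqref{af}.

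\begin{lemma}\label{lem:tame}
Let Assumption~\ref{ass:CFL} hold, let $F$ be tame, and let $A,A'\in\{Z,\Zc,\hat Z\}$. Then $\|F(A)\|\lesssim1$. There are tame functions $F_\nu,\tilde F_\nu$ and numbers $\alpha_\nu$ with $\sum_\nu|\alpha_\nu|\lesssim1$ such that, for any linear map $H$ between the corresponding spaces,
\begin{equation}\label{divdiff}
F(A')H-HF(A)=\sum_\nu\alpha_\nu\tilde F_\nu(A')\,(A'H-HA)\,F_\nu(A).
\end{equation}
In particular,
\begin{equation}\label{inter}
\|F(A')H-HF(A)\|\lesssim\|A'H-HA\|.
\end{equation}
For $A,A'\in\{Z,\Zc\}$, estimate \eqref{inter} also holds for $F=x$ and $F=g_{\rm e}$.
\end{lemma}

\begin{proof}
Let $p$ be finite. By \eqref{local}, each $A$ has the form $A_0+O(1)$ with $W(A_0)\subset pS$; for $\hat Z$, take $A_0=\one_{\T_{\rm s}}Z\one_{\T_{\rm s}}\oplus0$. Thus $\|A/p\|\lesssim1$ and $R(A/p)=R(A_0/p)+O(1/p)$. The powers of $R(A_0/p)$ have norm at most $3$. Expanding the product gives $\|R(A/p)^k\|\le3(1+O(1/p))^k$, so $\|F(A)\|\lesssim1$.

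Write $\zeta(z)=R(z/p)$. Then
\[
\frac{\zeta(z')^k-\zeta(z)^k}{z'-z}=\frac{\zeta(z')-\zeta(z)}{z'-z}\sum_{j<k}\zeta(z')^j\zeta(z)^{k-1-j}.
\]
The first factor is $1/p$ times a fixed polynomial in $z'/p$ and $z/p$, and the sum has $O(p)$ terms. By the product rule, the divided difference of $F$ has the form $\sum_\nu\alpha_\nu\tilde F_\nu(z')F_\nu(z)$ with the stated bounds. We obtain \eqref{divdiff} by substituting for $z'$ and $z$ the commuting operations of left multiplication by $A'$ and right multiplication by $A$.

For $p=\infty$ take $\zeta(z)=(1-z)^{-1}$, whose divided difference is $\zeta(z')\zeta(z)$. Dissipativity gives $\|\zeta(A)\|\lesssim1$, using the triangular structure when $A=\hat Z$, and the same argument applies. It includes $x=\zeta-1$. The claim for $g_{\rm e}$ follows from Duhamel's formula, which gives $\|e^{tA'}H-He^{tA}\|\le t\|A'H-HA\|$ for dissipative $A,A'$.
\end{proof}

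\subsection{Consistency}
We say that $\Psi$ is in \emph{normal form with remainder $E$} if
\begin{equation}\label{normal}
\Psi=\eta(Z)+BX^m,\qquad B=\psi\beta(Z)+E.
\end{equation}
In that case, by \eqref{local},
\begin{equation}\label{twoforms}
I+\Psi X=U+BX^{m+1}=\varphi U+\psi R(\Zc)^N+EX^{m+1}.
\end{equation}
The middle expression will be used at low frequencies and the last one at high frequencies.

Suppose that an operator $\Phi$ satisfies
\begin{equation}\label{Phiform}
\Phi=\varphi\,\af(Z)+\psi\,\ac(Z)+E_0X^m.
\end{equation}
Since $(1-z)\af=\eta$ and $(1-z)(\ac-\af)=\beta x^m$, the operators $\Phi(I-Z)$ and $(I-Z)\Phi$ are then in normal form, with respective remainders
\begin{equation}\label{remainders}
E_0(I-Z)\qquad\text{and}\qquad(I-Z)E_0+[\psi,Z]\beta(Z)(I-Z)^{-1}.
\end{equation}

\begin{theorem}[Consistency]\label{thm:cons}
Let Assumption~\ref{ass:CFL} hold and let $\Phi$ be given by \eqref{scheme}. Then $\Phi(I-Z)$ and $(I-Z)\Phi$ are in normal form with remainders $O(1/K)$.
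\end{theorem}

\begin{proof}
Let $\jmath$ be the injection of $\one_{\T_{\rm b}}V$ into the last component of $\hat V$. The definitions give
\[
\iota Z-\hat Z\iota=\jmath\,\one_{\T_{\rm b}}Z^m=\jmath\,\one_{\T_{\rm b}}(I-Z)^mX^m.
\]
Put $H:=\varphi\Pi$, so that $H\iota=\varphi$. Apply \eqref{divdiff} to $\af$ and the map $\iota$, and multiply on the left by $H$. This gives \eqref{Phiform} with
\[
E_0=-\sum_\nu\alpha_\nu\,\big(H\tilde F_\nu(\hat Z)\jmath\big)\,\one_{\T_{\rm b}}(I-Z)^mF_\nu(Z).
\]
Since $\varphi$ vanishes on $\{d\ge2K\}$, we have $ZH-H\hat Z=[Z,\varphi]\Pi=O(1/K)$. Since $m\ge2$, we have $H\jmath=H\hat Z\jmath=0$ and $\|\hat Z\jmath\|\le1$. For tame $F$, estimate \eqref{inter} therefore yields
\[
HF(\hat Z)\jmath=F(Z)H\jmath+O(1/K)=O(1/K)
\]
and
\[
ZHF(\hat Z)\jmath=HF(\hat Z)\hat Z\jmath+O(1/K)=O(1/K).
\]
Finally, $\one_{\T_{\rm b}}(I-Z)^j=O(1)$ for $j\le m+1$, by \eqref{local}. Hence $E_0(I-Z)$ and $(I-Z)E_0$ are $O(1/K)$, and the claim follows from \eqref{remainders} and \eqref{etabeta}.
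\end{proof}

\subsection{Stability}

\begin{theorem}[Stability]\label{thm:stab}
There is $\vartheta_*\in(0,1]$, depending only on $R$ and $S$, such that the following holds. If $\Psi$ is in normal form and $\vartheta:=K^{-1}+\|E\|\le\vartheta_*$, then
\[
\|\Psi\|+\|\Psi^{-1}\|\lesssim1,\qquad\sup_{n\ge0}\big(\|(I+\Psi X)^n\|+\|(I+X\Psi)^n\|\big)\lesssim1.
\]
\end{theorem}

We postpone the proof to Sections~\ref{sec:high} and~\ref{sec:low}, and first deduce Theorem~\ref{thm:main}.

\subsection{Proof of the main result}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $G^{\rm for}=I+\Phi(I-Z)X$ and $G^{\rm con}=I+X(I-Z)\Phi$. Thus \eqref{power} follows from Theorems~\ref{thm:cons} and~\ref{thm:stab}.

The difference $G-U$ equals $BX^{m+1}$ or $XBX^m$, and $m\ge q+1$. By (R.1), \eqref{match} and \eqref{damp}, the function $(g-e^{Nz})/x^{q+1}$ is bounded on $\Sigma$. Hence
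\[
\|(G-e^{NZ})v\|\lesssim\|X^{q+1}v\|\qquad\text{for all }v\in V.
\]
Repeated use of $X\bar u^{(j)}=\tau(I-Z)^{-1}(\bar u^{(j+1)}-r^{(j)})$ gives
\[
\|X^{q+1}\bar u\|\le\tau^{q+1}\|\bar u^{(q+1)}\|+\sum_{j=0}^q\tau^{j+1}\|r^{(j)}\|.
\]
The errors $\varepsilon_k:=u^k-\bar u(t_k)$ satisfy
\[
\varepsilon_{k+1}=G\varepsilon_k+(G-e^{NZ})\bar u(t_k)-\int_{t_k}^{t_{k+1}}e^{(t_{k+1}-t)L}r(t)\,dt.
\]
Summing this recursion and using \eqref{power} proves \eqref{error}.
\end{proof}

\subsection{Oscillatory modes}\label{sec:high}
In this subsection and the next, $G:=I+\Psi X$ and $\vartheta\le1$. By \eqref{etabeta}, the operators $B$, $\Psi$ and $G$ are $O(1)$. The next lemma says that an approximate eigenvector of $G$ which is not damped must have low frequency. Its proof is the square-root localization used for the oscillatory part in~\cite{OLOV}, known in spectral theory as IMS localization.

\begin{lemma}\label{lem:high}
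For each $\epsilon\in(0,1)$ there are $C_\epsilon,\vartheta_\epsilon>0$, depending only on $\epsilon$, $R$ and $S$, such that $\vartheta\le\vartheta_\epsilon$ implies
\begin{equation}\label{high}
\|Xv\|\le\epsilon\|v\|+C_\epsilon\|(\lambda-G)v\|\qquad\text{for all }v\in V,\ |\lambda|\ge1.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: constant weights.} For $t\in[0,1]$ put $h_t:=(1-t)g+tR^N$. Consider either $A=\Zc$ with any $t$, or $A=Z$ with $t=0$. By \eqref{damp} and (R.3), we have $|h_t|\le1$ on $W(A)$. Moreover, there is $\gamma=\gamma(\epsilon,R,S)\in(0,1)$ such that $|h_t|\le1-\gamma$ at those points of $W(A)$ where $|x|\ge\epsilon$. With $\nu:=\epsilon\gamma$, write
\[
x=\frac{\nu\lambda x}{(1+\nu)\lambda-h_t}+\frac{x}{(1+\nu)\lambda-h_t}\,(\lambda-h_t).
\]
The denominator has modulus at least $\nu|\lambda|$ on $W(A)$, and at least $\gamma|\lambda|$ where $|x|\ge\epsilon$. So the first fraction is bounded by $\epsilon$ and the second by $1/\nu$. Theorem~\ref{thm:CP} gives
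\begin{equation}\label{frozen}
\|x(A)w\|\le3\epsilon\|w\|+3\nu^{-1}\|(\lambda-h_t(A))w\|\qquad\text{for all }w\in V.
\end{equation}

\textit{Step 2: localization.} For an integer $n\ge1$ and $i=0,\dots,n$, let $\theta_i:=\cos\frac\pi2(n\psi-i)$ where $|n\psi-i|\le1$, and $\theta_i:=0$ elsewhere. Then $\sum_i\theta_i^2=1$, and $|\psi-i/n|\le1/n$ on the support of $\theta_i$. Put $A_0:=Z$ and $A_i:=\Zc$ for $i\ge1$.

For $i\ge1$ the function $\theta_i$ vanishes on $\{d\le K\}$. Hence, for every $i$, \eqref{local} and Lemma~\ref{lem:comm} give $A_i\theta_i-\theta_iZ=[Z,\theta_i]=O(n/K)$. They also give $[\theta_i,R(\Zc)^N]=O(n/K)$. Using \eqref{inter} and the last expression in \eqref{twoforms}, we obtain
\begin{align*}
\theta_iX&=x(A_i)\theta_i+O(n\vartheta),\\
\theta_iG&=h_{i/n}(A_i)\theta_i+\theta_i(\psi-i/n)\big(R(\Zc)^N-U\big)+O(n\vartheta).
\end{align*}
Apply \eqref{frozen} with $A=A_i$, $t=i/n$ and $w=\theta_iv$, and take the $\ell^2$ norm over $i$. The result is
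\[
\|Xv\|\le3\epsilon\|v\|+3\nu^{-1}\|(\lambda-G)v\|+\nu^{-1}O\big(n^{-1}+n^{3/2}\vartheta\big)\|v\|.
\]
Choose first $n$ and then $\vartheta_\epsilon$ so that the last term is at most $\epsilon\|v\|$. This proves \eqref{high} with $4\epsilon$ in place of $\epsilon$, which suffices.
\end{proof}

\subsection{Slowly varying modes}\label{sec:low}
At low frequencies we compare $G$ with the fine model $U$. The main point is that their difference contains a high power of $G-I$.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
\textit{Step 1: $\Psi$ is invertible.} Since $[\psi\beta(Z),Z]=[\psi,Z]\beta(Z)$, estimates \eqref{etabeta} and \eqref{inter} give $[B,X]=O(\vartheta)$. Hence $G-I=\Psi X=X\Psi+O(\vartheta)$. By \eqref{etabeta}, \eqref{normal} and Lemma~\ref{lem:high} with $\lambda=1$,
\[
\|v\|\lesssim\|\eta(Z)v\|\lesssim\|\Psi v\|+\|Xv\|\lesssim(1+C_\epsilon)\|\Psi v\|+(\epsilon+C_\epsilon\vartheta)\|v\|.
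\]
Fixing a small $\epsilon$ and then taking $\vartheta_*$ small, we obtain $\|\Psi^{-1}\|\lesssim1$.

\textit{Step 2: factorization.} For $0\le k\le m$ we have
\[
X^k(G-I)=\Psi_kX^{k+1},\qquad\Psi_k:=\eta(Z)+X^kBX^{m-k}=\Psi+O(\vartheta).
\]
By induction, $(G-I)^{m+1}=\Psi_0\Psi_1\cdots\Psi_mX^{m+1}$. For small $\vartheta_*$, Step~1 gives $\|\Psi_k^{-1}\|\lesssim1$. Since $G-U=BX^{m+1}$, we conclude that
\begin{equation}\label{factor}
G-U=D(G-I)^{m+1},\qquad D:=B(\Psi_0\cdots\Psi_m)^{-1}=O(1).
\end{equation}

\textit{Step 3: the resolvent near $\lambda=1$.} Let $|\lambda|>1$, $\sigma:=\lambda-1$ and $|\sigma|\le1$. We claim that
\begin{equation}\label{resU}
\|(\lambda-U)^{-1}\|\lesssim|\sigma|^{-m}.
\end{equation}
At points of $\Sigma$ where $|g-1|\le|\sigma|/2$, we have $|\lambda-g|\ge|\sigma|/2$. At the other points $|x|\gtrsim|\sigma|$, because $\eta$ is bounded, and then \eqref{damp} gives $|\lambda-g|\ge1-|g|\gtrsim|\sigma|^m$. So \eqref{resU} follows from Theorem~\ref{thm:CP}.

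Insert the identity $\sigma^{m+1}-(G-I)^{m+1}=\sum_{k=0}^m\sigma^k(G-I)^{m-k}(\lambda-G)$ into \eqref{factor}. This gives
\begin{equation}\label{key}
\lambda-U-\sigma^{m+1}D=P(\sigma)(\lambda-G),\qquad P(\sigma):=I-D\sum_{k=0}^m\sigma^k(G-I)^{m-k}.
\end{equation}
Write $P(\sigma)=\sum_{k=0}^m\sigma^kP_k$, where the operators $P_k=O(1)$ do not depend on $\lambda$.

By \eqref{resU} there is $\sigma_0\in(0,1]$, depending only on $R$ and $S$, such that $\|\sigma^{m+1}D\|\,\|(\lambda-U)^{-1}\|\le\frac12$ for $|\sigma|\le\sigma_0$. For such $\sigma$, a Neumann series inverts the left-hand side of \eqref{key}. The inverse can be written both as $M_1(\lambda-U)^{-1}$ and as $(\lambda-U)^{-1}M_2$, with $\|M_1\|,\|M_2\|\le2$. Hence $\lambda-G$ is invertible, with
\[
(\lambda-G)^{-1}=M_1(\lambda-U)^{-1}P(\sigma)=(\lambda-U)^{-1}M_2P(\sigma).
\]
In particular,
\begin{equation}\label{compare}
\|(\lambda-G)^{-1}u\|\le2\sum_{k=0}^m\|(\lambda-U)^{-1}P_ku\|,\qquad
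\|(\bar\lambda-G^*)^{-1}v\|\lesssim\|(\bar\lambda-U^*)^{-1}v\|.
\end{equation}

\textit{Step 4: the resolvent away from $\lambda=1$.} If $|\lambda|>1$ and $|\lambda-1|\ge\sigma_0$, then
\[
\sigma_0\|v\|\le\|(\lambda-G)v\|+\|\Psi\|\,\|Xv\|.
\]
Apply Lemma~\ref{lem:high} a second time, with $\epsilon$ so small that $\epsilon\|\Psi\|\le\sigma_0/2$. This requires decreasing $\vartheta_*$ again, which does not affect the earlier constants. We obtain $\|(\lambda-G)^{-1}\|\lesssim1$ for these $\lambda$. Together with Step~3, this shows that the spectrum of $G$ lies in the closed unit disc.

\textit{Step 5: power bound.} For $1<\rho\le2$ we use Parseval's identity twice, together with \eqref{compare} and Step~4:
\begin{align*}
\sum_{j\ge0}\frac{\|G^ju\|^2}{\rho^{2j+2}}
&=\frac1{2\pi}\int_0^{2\pi}\|(\rho e^{it}-G)^{-1}u\|^2\,dt\\
&\lesssim\|u\|^2+\sum_{k=0}^m\sum_{j\ge0}\frac{\|U^jP_ku\|^2}{\rho^{2j+2}}\lesssim\frac{\|u\|^2}{\rho-1}.
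\end{align*}
The choice $\rho=1+1/(n+1)$ gives $\sum_{j\le n}\|G^ju\|^2\lesssim(n+1)\|u\|^2$. The second estimate in \eqref{compare} gives the same bound for $G^*$. We conclude by a standard duality argument, as in~\cite{vC}:
\[
(n+1)|\langle G^nu,v\rangle|\le\sum_{j=0}^n\|G^ju\|\,\|(G^*)^{n-j}v\|\lesssim(n+1)\|u\|\,\|v\|.
\]
Thus $\|G^n\|\lesssim1$. The bound for $I+X\Psi=\Psi^{-1}G\Psi$ follows from Step~1.
\end{proof}

\subsection{Two-level stability implies multilevel stability}
We take $g=g_{\rm e}$ on every level. We show that level $l+1$ produces only a small remainder on level $l$, so that the constants do not accumulate.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
\textit{Step 1: the weights.} For $\omega\in C_c^\infty(0,2N)$ put
\[
F_p[\omega](z):=\frac Np\sum_k\omega(kN/p)\,g(z/p)^k.
\]
Since $g(z)=1+Nz+O(z^2)$, these functions converge to $\int\omega(t)e^{tz}dt$ locally uniformly as $p\to\infty$. On $\Cm$, summation by parts bounds $|F_p[\omega](z)|$ by a multiple of
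\[
\big(p|1-g(z/p)|\big)^{-1}\lesssim p^{-1}+|z|^{-1}.
\]
Hence the convergence is uniform on $\Cm\cup\{|z|\le1\}$.

Fix real $\omega_0,\dots,\omega_m\in C_c^\infty(0,2N)$ with $\int\omega_it^j\,dt=\delta_{ij}$ for $0\le j\le m$. We seek $\mu_p=\mu+\sum_i\alpha_i\omega_i$ such that $\tilde g:=F_p[\mu_p]$ and $g$ have the same derivatives at zero up to order $m$. This is a linear system whose matrix tends to the identity and whose right-hand side tends to zero. For large $p$ it therefore has a solution, and $\alpha_i\to0$. Set $c_k:=(N/p)\mu_p(kN/p)$, which vanishes for $k\ge2p$. Then $\sum_kc_k=\tilde g(0)=1$. By the smoothness of $\mu_p$ and the Schwarz lemma,
\begin{equation}\label{weights}
|c_k-2c_{k+1}+c_{k+2}|\lesssim p^{-3},\qquad\epsilon_p:=\sup_{\Cm}\frac{|\tilde g-g|}{|x|^{m+1}}\to0\quad\text{as }p\to\infty.
\end{equation}

\textit{Step 2: induction.} We claim that each $(I-Z_l)\Phi_l$ is in normal form, for $Z_l$ and the fine set $\T_{l+1}$, with $K^{-1}+\|E\|\le\vartheta_*$. For $l=J$ we have $\psi\equiv1$ and $E=0$.

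Assume the claim on level $l+1$, whose objects we mark with a prime, and drop the index $l$. Thus $Z'=Z/p$ and $\Psi'=(I-Z')\Phi'=\eta(Z')+B'X'^m$. Put
\[
\tilde G:=I+\Psi'X'=U'+B'X'^{m+1},\qquad
\Lambda:=\tfrac1p(I-Z)(I-Z')^{-1}=\tfrac1pI-\big(1-\tfrac1p\big)X'.
\]
Then $X'=\Lambda X$, $\|\Lambda\|\le1$ and $\Psi'G'=\tilde G\Psi'$. The fine part $\hat\Phi:=p^{-1}\sum_j\bar c_j\Phi'G'^j$ of \eqref{multi} therefore satisfies
\[
(I-Z)\hat\Phi=\Lambda\sum_kc_k\tilde Q_k,\qquad\tilde Q_k:=\sum_{j<k}\tilde G^j\Psi'.
\]
We compare $\tilde Q_k$ with $Q_k:=\sum_{j<k}U'^j\eta(Z')$. We have $\tilde Q_{k+1}=\Psi'+\tilde G\tilde Q_k$, $Q_{k+1}=\eta(Z')+U'Q_k$ and $X'Q_k=U'^k-I$. These identities give
\[
\tilde Q_{k+1}-Q_{k+1}=\tilde G(\tilde Q_k-Q_k)+B'X'^mU'^k.
\]
Moreover, $\Lambda\sum_kc_kQ_k$ is the function $(\tilde g-1)/x$ evaluated at $Z$. Solving the recursion, we obtain $(I-Z)\hat\Phi=\eta(Z)+\hat EX^m$, where
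\begin{equation}\label{Ehat}
\hat E=\frac{\tilde g-g}{x^{m+1}}(Z)+\sum_{i,j\ge0}c_{i+j+1}\,(\Lambda\tilde G^i)\,B'\,(U'^j\Lambda)\,\Lambda^{m-1}.
\end{equation}

Now $X'=\Psi'^{-1}(\tilde G-I)=\eta(Z')^{-1}(U'-I)$, so the sums of $X'\tilde G^i$ and of $U'^jX'$ telescope. By Theorem~\ref{thm:stab} on level $l+1$ and the second formula for $\Lambda$,
\[
\Big\|\sum_{i\le n}\Lambda\tilde G^i\Big\|+\Big\|\sum_{j\le n}U'^j\Lambda\Big\|\lesssim1\qquad\text{for }n\le2p.
\]
Summation by parts in both indices turns the double sum in \eqref{Ehat} into $O(p^2)$ terms. Each is a second difference of $c_k$ times an operator of norm $O(1)$. By \eqref{weights}, it follows that $\|\hat E\|\lesssim\epsilon_p+p^{-1}$.

Finally, $\Phi=\varphi\hat\Phi+\psi\ac(Z)$ satisfies \eqref{Phiform} with $E_0=\varphi(I-Z)^{-1}\hat E$, and
\[
(I-Z)E_0=\big(\varphi+[\varphi,Z](I-Z)^{-1}\big)\hat E.
\]
By \eqref{remainders} and Lemma~\ref{lem:comm}, the remainder on level $l$ is $O(K^{-1}+\epsilon_p+p^{-1})$, with a constant independent of $l$ and $J$. The induction closes for $K_*$ and $p_*$ large.

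Theorem~\ref{thm:stab} on level zero now gives \eqref{power}. The proof of \eqref{error} in Section~\ref{sec:mainproof} used only this bound and the normal form, so it applies as well.
\end{proof}

\section{Discussion}

Blending allows a high-order Runge--Kutta method to be used with local time steps, with a stability bound that is uniform in time and in the refinement. The proof uses no Fourier analysis in space and no regularity of the mesh. It rests on two properties of the fine model: it damps all nonzero frequencies, and it matches the coarse model beyond the order of its dissipation.

The results have several limitations. They concern the blended methods constructed here, and make no claim about the stability of the sharp-interface schemes in~\cite{DKT,GMM,AM,TT}. We have not optimized $N$, $K_*$ or $p_*$, the values supplied by the proofs may be large, and we report no computations. The fine model damps oscillations that the coarse step does not resolve. The method is thus suited to small cells that are required by the geometry, rather than by a fast time scale of the solution.

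It remains open whether Theorem~\ref{thm:multi} holds with ratio $p=2$, and whether its overhead $2^l$ on level $l$ can be removed. Nonlinear and non-autonomous problems also remain open, since the resolvent argument uses a fixed propagator.

\appendix
\section{Construction of the Fine Model}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
In Steps 1 and 2 we allow $p\in\{2,3,\dots,\infty\}$. All constants are uniform in $p$.

\textit{Step 1: correcting one coarse step.} Near zero write $\log R(z)=z+\sum_{k\ge2}b_kz^k$. By (R.2), $b_k=0$ for even $k<m$, and $i^mb_m=-c_R/2$. Let
\[
\ell_p(z):=p\log R(z/p)=z+\sum_{k\ge2}b_kp^{1-k}z^k,\qquad\ell_\infty(z):=z,
\]
and define a real power series $\kappa$ by $\kappa(\ell_p(z))=\log R(z)-\ell_p(z)$. Its coefficients are polynomials in $1/p$. The inverse of $\ell_p$ has only odd terms below degree $m$, and $\log R-\ell_p=O(z^2)$. Hence $\kappa(z)=O(z^2)$, and the first even term of $\kappa$ is $b_m(1-p^{1-m})z^m$.

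Let $\phi_0(w)$ be the Taylor polynomial of degree $m$ of $\exp\kappa(\log w)$ at $w=1$. Its coefficients are bounded, and $1-p^{1-m}\ge\frac12$. So there is $y_0\in(0,\pi)$ with $|\phi_0(e^{iy})|\le1-c_Ry^m/8$ for $|y|\le y_0$. Define a Laurent polynomial in $w=e^{iy}$ by
\[
\phi_1(w):=\phi_0(w)\big(1-\sin^{m+2}(y/2)\big)^M,
\]
with $M$ so large that $|\phi_1|\le\frac12$ for $y_0\le|y|\le\pi$. Then $\phi_1$ and $\phi_0$ agree to order $m$ at $w=1$, and for some $\gamma_1>0$,
\[
|\phi_1(w)|\le1-\gamma_1|w-1|^m\qquad\text{for }|w|=1.
\]

\textit{Step 2: correcting $N$ steps.} We claim that $|\phi_1(e^{iy\pm\delta})|\le e^{\delta/4}$ for all real $y$, if $\delta>0$ is small. For $y$ in a fixed neighborhood of zero, this follows from $|\phi_1(e^{iy})|\le1$ and $\phi_1'(1)=0$. For the other $y\in[-\pi,\pi]$, it follows from the strict bound above.

Write $\phi_1^N=\sum_k\gamma_{N,k}w^k$. Cauchy's estimate gives $|\gamma_{N,k}|\le e^{\delta(N/4-|k|)}$, which is at most $e^{-\delta|k|/2}$ for $|k|>N/2$. Let $\phi$ be obtained from $\phi_1^N$ by replacing each $w^k$ with $|k|>N/2$ by its Taylor polynomial of degree $m$ at $w=1$. Taylor's formula along the unit circle gives
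\[
|\phi(w)-\phi_1(w)^N|\lesssim|w-1|^{m+1}\sum_{|k|>N/2}|k|^{m+1}e^{-\delta|k|/2}\qquad\text{for }|w|=1,
\]
with a constant independent of $N$. Fix $N>2m$ so large that the left-hand side is at most $\frac12\gamma_1|w-1|^m$. Then $\phi$ contains only powers $w^k$ with $|k|\le N/2$, it agrees with $\exp(N\kappa(\log w))$ to order $m$ at $w=1$, and
\begin{equation}\label{phibound}
|\phi(w)|\le1-\tfrac12\gamma_1|w-1|^m\qquad\text{for }|w|=1.
\end{equation}
In particular, its coefficients have modulus at most one.

\textit{Step 3: proof of (i).} Set
\[
b(\zeta):=\frac1p\sum_{k=0}^{p-1}\zeta^k,\qquad\Theta(\zeta):=1-\big(1-b(\zeta)b(1/\zeta)\big)^m,\qquad\Gamma(\zeta):=\zeta^{Np}\phi(\zeta^p)\Theta(\zeta).
\]
Then $\Gamma$ is a polynomial of degree at most $2Np$, and the moduli of its coefficients sum to at most $(N+1)(1+2^m)$. Define $g_p(z):=\Gamma(R(z/p))$.

The function $\Theta-1$ vanishes to order $2m$ at $\zeta=1$. Hence $g_p$ agrees to order $m$ at zero with $\exp(N\ell_p+N\kappa(\ell_p))=R^N$. For $|z|\le1$ we have $|R(z/p)|\le1+O(1/p)$, so $|g_p|\lesssim1$ there. The Schwarz lemma gives \eqref{match}.

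To prove \eqref{damp}, let $\zeta=e^{iy/p}$ with $|y|\le\pi p$. Then $0\le\Theta(\zeta)\le1$. For $|y|\le\pi$ we use \eqref{phibound} and $|\zeta^p-1|\ge\frac2\pi p|\zeta-1|$. For $|y|\ge\pi$ we have
\[
|b(\zeta)|\le\frac1{p\sin(\pi/2p)}\le\frac1{\sqrt2},\qquad\text{so}\qquad\Theta(\zeta)\le1-2^{-m}.
\]
Thus, for some $\gamma_2>0$,
\[
|\Gamma(\zeta)|+\gamma_2\,|x(p(\zeta-1))|^m\le1
\]
on the unit circle. The left-hand side is subharmonic, so the inequality holds on the closed unit disc. By (R.3), $R_1$ has no zero on the compact set $S$. Hence $p|R(z/p)-1|\gtrsim|z|$ on $pS$, and \eqref{damp} follows.

\textit{Step 4: proof of (ii).} Take $\phi$ for $p=\infty$, and set
\[
g_*(z):=e^{Nz}\phi(e^z)\big(1-(1-b_*(z))^m\big),\qquad b_*(z):=\int_{-1}^1(1-|t|)e^{tz}\,dt.
\]
Then $g_*=\int\mu_*(t)e^{tz}dt$ for a continuous $\mu_*$ with compact support in $(0,2N)$. In particular, $g_*$ tends to zero at infinity in $\Cm$. It agrees with $R^N$ to order $m$ at zero. The value $b_*(iy)=4y^{-2}\sin^2(y/2)$ lies in $[0,1]$, and is at most $\frac12$ for $|y|\ge\pi$. As in Step~3, we obtain $|g_*|+\gamma_3|x|^m\le1$ for some $\gamma_3>0$, first on the imaginary axis and then on $\Cm$.

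Let $\mu$ be the convolution of $\mu_*$ with a compactly supported mollifier whose moments of orders $1,\dots,m$ vanish. Then $g_{\rm e}-g_*$ vanishes to order $m+1$ at zero. By the Schwarz lemma, $|g_{\rm e}-g_*|\lesssim\|\mu-\mu_*\|_{L^1}|x|^{m+1}$ on $\Cm$. This proves (ii) when the mollifier is scaled to be narrow enough.

\textit{Step 5: proof of (iii).} The function $x$ maps $\Cm\cup\{\infty\}$ conformally onto the disc $|x+\frac12|\le\frac12$. Write $g_*=f_0(x)+x^{m+1}f_1(x)$, where $f_0$ is a real polynomial of degree at most $m$, and $f_1$ is continuous on this disc and holomorphic inside. Replace $f_1$ by a real polynomial within uniform distance $\gamma_3/2$ of it. Since $x=(1-z)^{-1}-1$, the resulting function $g_\infty$ has all the required properties.
\end{proof}

\end{document}
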